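# The analytic classification of holomorphic vector fields in $\mathbb C^2$ with an integral hypersurface of infinite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to biholomorphism, exactly which singular holomorphic vector fields on $(\mathbb C^2,0)$ have a real flow preserving a Levi-nonflat real-analytic hypersurface of infinite type. All are conjugate to polynomial vector fields. In the saddle-node case, where only a formal normal form was known, we give convergent normal forms and show that the moduli space is finite-dimensional. Nontrivial moduli occur only for generically spherical hypersurfaces. We also find several families missing from the list of Kolář, Kossovskiy and Lamel.

## 1. Introduction

Let $X\not\equiv0$ be a germ of a holomorphic vector field on $(\mathbb C^2,0)$ with $X(0)=0$. In this paper an *integral hypersurface* of $X$ is a germ at $0$ of a smooth, real-analytic, Levi-nonflat hypersurface $M$ that is tangent to $\operatorname{Re}X$ and has infinite type. Infinite type means that $M$ contains a complex curve $E\ni0$. We call $X$ *admissible* if it has an integral hypersurface. The finite type case is settled by work of Cartan, Chern–Moser, Beloshapka and Kolář (see [KKL, Theorem 1(i)]), and we do not revisit it.

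### Previous results

The best previous result I know is due to Kolář, Kossovskiy and Lamel [KKL, Theorem 1(ii)], extending the ruled case [KL]. It states that, up to a real factor, an admissible field is either holomorphically conjugate to one of seven models, numbered 7–13, or *formally* conjugate to model 14:
$$izw^k(1+c_1w+\dots+c_qw^q)\partial_z+(rw^{k+q+1}+tw^{2k+2q+1})\partial_w,\qquad c_j,r,t\in\mathbb R,\ r\ne0 .$$

Model 14 defines a saddle-node, and a formal class of saddle-nodes has functional analytic moduli [MR, T]. The paper [KKL] does not determine which of these analytic classes are admissible. It shows that the normalization of
$$(w^{k+1}+izw^k)\partial_z+w^{k+2}\partial_w \tag{1}$$
diverges, but it constructs no integral hypersurface for (1).

Kossovskiy and Shafikov [KS1, KS2] discovered the link between spherical hypersurfaces of infinite type and singular differential equations, and used it to construct divergent formal CR maps. Ebenfelt, Kossovskiy and Lamel [EKL] give normal forms for hypersurfaces at generic points of infinite type.

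### New results

For a series $f$, let $\bar f$ be the series with conjugate coefficients. Call $f$ *real* if $\bar f=f$. Put
$$g=\sigma w^{n+1}+rw^{2n+1},\qquad \lambda=\sum_{j=0}^q\frac{\lambda_j}{w^{j+1}},\qquad p=g\lambda,\qquad \ell=\min\{n,\operatorname{ord}(p-p(0))\}. \tag{2}$$
Here $0\le q\le n$, and $\lambda_q\neq0$ if $q\ge1$. If $n\ge1$, then $\sigma=\pm1$ and $r\in\mathbb R$. If $n=0$, then $\sigma\in\mathbb R^*$ and $r=0$.

**Theorem 1.** *$X$ is admissible if and only if it is holomorphically conjugate to one of the following fields.*

**I.** $w^k\partial_z$, *with* $k\ge1$.

**II.** $icz\partial_z$, *with* $c\in\mathbb R^*$.

**III.** $X_0=g(w)\big(\partial_w+\lambda(w)z\partial_z\big)$, *where* $\alpha\lambda+\beta\bar\lambda=N/w$ *for some integers* $\alpha,\beta\ge1$ *and* $N\le\ell$.

**IV.** $w^k\big((\mu z+w^\mu)\partial_z+w\partial_w\big)$, *with integers* $\mu\ge1$ *and* $k\ge2\mu$.

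**V.** *The Riccati fields*
$$X_{\kappa,\epsilon,a}=\frac{g}{1-2i\kappa g\tilde a z}\Big(\partial_w+(a+\lambda z+\epsilon\tilde a z^2)\partial_z\Big),\qquad \tilde a:=w^\nu\bar a .$$
*Here $q\ge1$, $\lambda+\bar\lambda=-\nu/w$ for an integer $\nu\ge q-n$, $\kappa=\pm1$, $\epsilon\in\mathbb R$ with $\epsilon=0$ if $\nu<0$, and $a\in w^{|\nu|}\mathbb C[w]$.*

In the coordinate $z/(1-2i\kappa g\tilde az)$, type V is polynomial. So **every admissible field is holomorphically conjugate to a polynomial field of degree at most three in $z$.**

**Theorem 2.** *If an admissible field is not holomorphically conjugate to one of I–IV, then each of its integral hypersurfaces is Levi-nondegenerate off $E$ and spherical at generic points.*

The *multiplier* of a conjugacy $\Phi=(\Phi_1,\Phi_2)$ is $\partial_w\Phi_2(0)$. A holomorphic conjugacy is *strict* if its multiplier is $1$. By Lemma 8, each conjugacy class of fields of type V consists of at most $2n$ strict classes.

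**Theorem 3.** *Fix $g,\lambda$ as in V. Every $X_{\kappa,\epsilon,a}$ is formally conjugate to $X_0$. It has a Stokes vector $\mathbf s=\mathbf s(\epsilon,a)\in\mathbb C^q$ with the following properties.*

*(a) For each allowed $\epsilon$, every vector in $\mathbb C^q$ occurs.*

*(b) The field is holomorphically conjugate to $X_0$ if and only if $\mathbf s=0$.*

*(c) Two fields with nonzero Stokes vectors are strictly conjugate if and only if $\kappa_1=\kappa_2$, $\epsilon_1=\epsilon_2$, and $\mathbf s_2=c\,\mathbf s_1$ with $|c|=1$.*

Thus for $\nu\ge0$ the nontrivial strict classes are parametrized by
$$\{\pm1\}\times\mathbb R\times\big((\mathbb C^q\setminus0)/U(1)\big),$$
which has real dimension $2q$. For $\nu<0$ the factor $\mathbb R$ is absent.

Divergence does occur among admissible fields. The field
$$\frac{w^2\partial_w+(iz+w^2)\partial_z}{1-2iw^2z}$$
has type V. Its formal separatrix $z=\sum b_jw^j$ has $b_2=i$ and $b_{j+1}=-ijb_j$, so it diverges. In contrast, the fields (1) are not admissible (Corollary 9).

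Theorem 1 also corrects the list in [KKL], which omits, for example, the following admissible fields.

- $w^2(z\partial_z+w\partial_w)$, whose eigenvalue ratio is positive. It preserves Kowalski's hypersurface $\operatorname{Im}w=\operatorname{Re}w\,\tan(\frac12\arcsin|z|^2)$ [Ko], a branch of $\operatorname{Im}(-w^{-2})=|z/w|^2$.
- All the resonant nodes IV.
- $w^2\partial_w+(i-w)z\partial_z$. Its formal invariant $\lambda_0$ equals $-1$, whereas $\lambda_0$ is imaginary for model 14.

## 2. The leading term

Let $M$ be an integral hypersurface of $X=P\partial_z+Q\partial_w$. Write its complexification $\mathcal M$ as $w=\Theta(z,\chi,\tau)$, where $(\chi,\tau)$ stands for $(\bar z,\bar w)$. The field $\mathcal X=X+\bar X$ is tangent to $\mathcal M$:
$$Q(z,\Theta)=P(z,\Theta)\Theta_z+\bar P(\chi,\tau)\Theta_\chi+\bar Q(\chi,\tau)\Theta_\tau. \tag{3}$$

Coordinates are *normal* if $\Theta(z,0,\tau)=\Theta(0,\chi,\tau)=\tau$ [BER, §4.2]. Any smooth complex curve $C$ transverse to $E$ is $\{z=0\}$ in some normal coordinates. Indeed, first arrange that $C=\{z=0\}$ and that $w$ is real on $C\cap M$, then substitute $w=\Theta(z,0,w^*)$. The same construction works formally. Changes $(z,w)\mapsto(zU(z,w),\phi(w))$, with $U$ a unit and $\phi$ real, preserve normality.

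In normal coordinates $E=\{w=0\}$, and we write
$$\psi:=\Theta-\tau=\tau^m\varphi(z,\chi)+O(\tau^{m+1})=\sum_{j\ge1}\theta_j(z,\tau)\chi^j=\sum_{\alpha,\beta\ge1}\psi_{\alpha\beta}(\tau)z^\alpha\chi^\beta,$$
with $m\ge1$ and $\varphi\not\equiv0$. Reality of $M$ gives $\bar\psi_{11}=-\psi_{11}$. Setting $\chi=0$ in (3) gives
$$Q(z,w)=\bar Q(0,w)+\bar P(0,w)\theta_1(z,w). \tag{4}$$
Hence $Q(0,w)$ is real and $w$ divides $Q$. As in [KKL], write $X=w^kY$, where $Y=P_1\partial_z+wQ_1\partial_w$ and $k$ is maximal.

If $P_1(0)\ne0$, then $k\ge1$. In a flow box for $Y$ we have $X=w^kU\partial_z$ with $U$ a unit. The coordinate $\int_0^z dz/U$ gives type I.

From now on assume $P_1(0)=0$. By (4), $Q_1(z,0)$ is a real constant $B$. Put $\xi(z)=P_1(z,0)$ and $A=\xi'(0)$. The eigenvalues of $Y$ are $A$ and $B$.

**Lemma 4.** *We have $(A,B)\neq(0,0)$, and $\alpha A+\beta\bar A=(k+1-m)B$ for some integers $\alpha,\beta\ge1$.*

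*Proof.* In the coefficient of $\tau^{k+m}$ in (3), the terms divisible by $z\chi$ give
$$B\big((k+1-m)\varphi+O(\varphi^2)\big)=\xi(z)\varphi_z\big(1+O(\varphi)\big)+\bar\xi(\chi)\varphi_\chi .$$
Among the monomials $z^\alpha\chi^\beta$ of least degree in $\varphi$, choose the one with $\alpha$ largest. Its coefficient gives the stated relation.

If $A=B=0$, then $\xi$ has finite order $l\ge2$. The monomial $z^{\alpha+l-1}\chi^\beta$ on the right then cannot cancel, a contradiction. ∎

A *transverse separatrix* is a smooth $Y$-invariant curve transverse to $E$. As a graph $z=b(w)$, it solves $wQ_1(b,w)b'=P_1(b,w)$. If $B\ne0$ and $A/B$ is not a positive integer, a convergent solution exists by the Briot–Bouquet theorem. If $B=0$, there is a unique formal solution. So three cases remain:

1. there is a convergent transverse separatrix;
2. there is none, and $A/B$ is a positive integer;
3. $B=0$ and the formal transverse separatrix diverges.

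## 3. The first two cases

**Lemma 5.** *Suppose $Y$ has a convergent transverse separatrix $C$. Then there are holomorphic normal coordinates in which $C=\{z=0\}$ and $X$ has type II or III. If $B=0$, the same holds in formal coordinates for the formal transverse separatrix.*

*For type III with $B=0$, we have $q=n-k\ge1$, the series $\psi$ depends only on $s=z\chi$ and $\tau$, and $m\ge n+1-\ell$.*

*Proof.* Take normal coordinates with $C=\{z=0\}$. Then $P(0,w)=0$, and (4) shows that $Q=g(w)$ is real.

**Making $X$ linear in $z$.** Let $\theta=\theta_j$ be the first nonzero coefficient of $\psi$ in $\chi$. The coefficient of $\chi^j$ in (3) reads
$$X\theta=\big(g'(w)-j\,\overline{P_z}(0,w)\big)\theta. \tag{5}$$
Write $\theta=z^\alpha w^lV$, where $\alpha\ge1$ and $V$ is divisible by neither $z$ nor $w$. By (5), $YV=fV$ for a power series $f$. Restricting to the two axes gives
$$f(0)=A\operatorname{ord}V(z,0)=B\operatorname{ord}V(0,w).$$
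Thus $V$ is a unit unless $A/B\in\mathbb Q_{>0}$. When $V$ is a unit, put $z^*=zV^{1/\alpha}$. By (5), $Xz^*/z^*$ depends only on $w$.

If $\mu=A/B>0$, write $Y_1=(w/g)X=w\partial_w+z(\mu+f)\partial_z$ with $f(0)=0$. Both eigenvalues are positive, so
$$z^*=z\exp\Big(-\int_{-\infty}^0f\circ e^{tY_1}\,dt\Big)$$
is holomorphic. It satisfies $Y_1z^*=\mu z^*$.

In either case we obtain normal coordinates in which $X=p(w)z\partial_z+g(w)\partial_w$. Equation (3) becomes
$$g(\tau+\psi)-g(\tau)(1+\psi_\tau)=p(\tau+\psi)z\psi_z+\bar p(\tau)\chi\psi_\chi. \tag{6}$$

**Consequences of tangency.** For $\psi_{\alpha\beta}\not\equiv0$ with $\alpha+\beta$ minimal, (6) gives
$$\alpha p+\beta\bar p=g'-g\,\psi_{\alpha\beta}'/\psi_{\alpha\beta}. \tag{7}$$
This also holds when $\alpha+\beta$ is minimal subject to $\alpha\neq\beta$, because the nonlinear terms of that degree contain only powers of $s$.

If $B=0$, the right side of (7) is $O(w^{k+1})$. Then $\alpha A+\beta\bar A=0$, which forces $\alpha=\beta$. Hence $\psi=\psi(s,\tau)$.

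If $g\equiv0$, then (7) gives $\bar p=-p$, and (6) gives $p(\tau+\psi)=p(\tau)$. So $p$ is an imaginary constant, and $X$ has type II.

Otherwise, a real change of $w$ puts $g$ in the standard one-variable form (2). Multiplying $z$ by a unit depending on $w$ then removes the regular part of $\lambda=p/g$. Now (7) reads
$$\alpha\lambda+\beta\bar\lambda=N/w,\qquad N=n+1-\operatorname{ord}\psi_{\alpha\beta}\le n+1-m .$$

It remains to prove $m\ge n+1-\ell$. This is trivial if $\ell=n$, which includes the case $B\ne0$. Suppose $\ell<n$. The left side of (6) is $O(\tau^{n+m})$, and $p+\bar p=O(\tau^n)$. Hence
$$\big(p(\tau+\psi)-p(\tau)\big)s\psi_s=O(\tau^{n+m}).$$
The expression on the left has order exactly $\ell+2m-1$ in $\tau$, which gives the inequality. ∎

**Lemma 6.** *In case 2, $X$ is holomorphically conjugate to a field of type IV.*

*Proof.* Put $\mu=A/B$. Lemma 4 gives $2\mu\le k$. Since there is no transverse separatrix, the Poincaré–Dulac theorem [IY] gives coordinates, not necessarily normal, with $E=\{w=0\}$ and
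$$X=w^kY_0/U,\qquad Y_0=(\mu z+w^\mu)\partial_z+w\partial_w,\qquad U(0)\neq0 .$$
The function $\zeta=z/w^\mu$ satisfies $Y_0\zeta=1$.

We first solve $XT=1$, that is, $Y_0T=w^{-k}U$. Give $z,w$ the weights $\mu,1$, and split $U$ by weight.

- On weight $j<k$, the operator $Y_0-k=(j-k)+w^\mu\partial_z$ is invertible.
- For the part $U_{>k}$, the convergent integral $\int_{-\infty}^0e^{-kt}U_{>k}\circ e^{tY_0}\,dt$ solves $(Y_0-k)f=U_{>k}$.
- The term $w^{-k}U_k$ is a polynomial in $\zeta$, which we integrate in $\zeta$.

Thus $T=w^{-k}f+\pi(\zeta)$, where $f$ is a holomorphic unit and $\pi$ is a polynomial with $\pi(0)=0$.

Suppose $\pi$ has degree $d$ with $\mu d>k$, so that $d\ge2$. Let $\pi_d$ be its leading coefficient. On $\mathcal M$ the quotient $w/\tau$ is a unit. Put
$$y=w^\mu\big(z/w^\mu-\chi/\tau^\mu-\log(w/\tau)\big).$$
The bracket is a first integral of $\mathcal X$. Hence, in the coordinates $(z,y,w)$ on $\mathcal M$, the field $\mathcal X$ is proportional to $Y_0+\mu y\partial_y$.

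Since $T-\bar T$ is a first integral, the holomorphic function $G=w^{\mu d}(T-\bar T)$ satisfies $(Y_0+\mu y\partial_y)G=\mu dG$. Give $y$ weight $\mu$. The operator $w^\mu\partial_z$ is nilpotent on each weight space, so $G$ has weight $\mu d$ and is independent of $z$. But
$$G|_{w=0}=\pi_dz^d-\bar\pi_d(z-y)^d,$$
which depends on $z$ because $d\ge2$. This is a contradiction.

Therefore $w^kT$ is a holomorphic unit. Define new coordinates by
$$T=-\frac1{k(w^*)^k},\qquad z^*=(w^*)^\mu\big(\zeta+\log(w^*/w)\big).$$
Then $Xw^*=(w^*)^{k+1}$, and $z^*/(w^*)^\mu-\log w^*$ is a first integral. This is type IV. ∎

## 4. A divergent separatrix forces a Riccati field

Assume case 3. We show that $X$ has the form V with $a\in w^{|\nu|}\mathbb C\{w\}$, and we prove Theorem 2. Put
$$L_\epsilon(x)=\epsilon^{-1}\log(1+\epsilon x),\qquad L_0(x)=x.$$

Steps 1–3 use the formal coordinates of Lemma 5, in which the divergent curve is $\{z=0\}$. The formal type is III, since for type II this curve would be the zero set of $X$.

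Irreducible convergent germs remain irreducible as formal series, by Artin's approximation theorem [A] applied to a factorization. If a nonzero convergent germ on $\mathcal M$ were divisible by $z$, then $z$ would be a convergent germ times a formal unit, and the separatrix would converge. Hence:

> $(*)$ Every nonzero convergent meromorphic function on $\mathcal M$ has order zero along the formal divisor $\{z=0\}$.

**Step 1: two invariants.** The form
$$\vartheta_0=dw-\Theta_zdz=\Theta_\chi d\chi+\Theta_\tau d\tau$$
is independent of coordinates up to a unit. So is the Levi determinant $\Lambda=\Theta_{z\chi}\Theta_\tau-\Theta_{z\tau}\Theta_\chi\not\equiv0$.

In our coordinates $\Lambda|_{z=0}=\psi_{11}$, so $(*)$ gives $\psi_{11}\not\equiv0$. By (7),
$$\lambda+\bar\lambda=-\nu/w,\qquad \psi_{11}=2i\kappa_0\tau^\nu g(\tau),\qquad \nu\in\mathbb Z,\quad\kappa_0\in\mathbb R^* .$$

The second invariant is the complexified Webster curvature [W] of $\vartheta=\vartheta_0/\vartheta_0(\mathcal X)$. The denominator is nonzero, since it restricts to $g$ on $z=\chi=0$. As $\iota_{\mathcal X}d\vartheta=0$, we can write $d\vartheta=2i\,\eta_1\wedge\eta_2$, with $\eta_1$ proportional to $Q\,dz-P\,dw$ and $\eta_2$ proportional to $\bar Q\,d\chi-\bar P\,d\tau$. The equations
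$$d\eta_1=\omega\wedge\eta_1,\qquad d\eta_2=-\omega\wedge\eta_2,\qquad d\omega=-K\,\eta_1\wedge\eta_2$$
determine $\omega$ and $K$. Replacing $(\eta_1,\eta_2)$ by $(f\eta_1,\eta_2/f)$ adds $df/f$ to $\omega$ and leaves $K$ unchanged.

Thus $K$ is a convergent meromorphic function on $\mathcal M$ that can be computed in formal coordinates. At a generic point there are coordinates $(Z,W)$ with $X=\partial_W$ and $M=\{\operatorname{Im}W=F(Z,\bar Z)\}$. There
$$\vartheta=d\bar W+2iF_{\bar Z}\,d\bar Z,\qquad K=-(\log F_{Z\bar Z})_{Z\bar Z}/F_{Z\bar Z}. \tag{8}$$

**Step 2: $K$ is constant.** Using Taylor expansion in $\psi$, define elements of $\mathbb C((\tau))[[s]]$ by
$$y=\frac1{2i}\int_\tau^{\tau+\psi}\frac{dw}{g},\qquad H=s\tau^\nu\exp\Big(-\int_\tau^{\tau+\psi}\lambda\,dw\Big).$$
Put $\gamma_1=dz/z-\lambda(w)dw$ and $\gamma_2=d\chi/\chi-\bar\lambda(\tau)d\tau$. Then
$$dH/H=\gamma_1+\gamma_2,\qquad 2i\,dy=dw/g(w)-d\tau/g(\tau),$$
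so $\mathcal XH=\mathcal Xy=0$. Our ring equals $\mathbb C((\tau))[[H]]$, and $\mathcal X$ acts on it as $g\partial_\tau$. Hence $y=F(H)$ for a series $F=\kappa_0H+\cdots$ with constant coefficients.

Put $\delta=H\,d/dH$ and $\delta^2F=HG$, so that $G(0)=\kappa_0$. Then
$$\vartheta=\frac{dw}{g(w)}-2i(\delta F)\gamma_1=\frac{d\tau}{g(\tau)}+2i(\delta F)\gamma_2,\qquad d\vartheta=2iHG\,\gamma_1\wedge\gamma_2 .$$
It follows that
$$K=-\frac{\delta^2\log G}{HG}\in\mathbb C[[H]].$$
So $K-K|_{H=0}$ vanishes along $z=0$. By $(*)$, $K$ is constant, and by (8) it is real.

The equation $\delta^2\log G=-KHG$ determines $G$ recursively from $G(0)$. Therefore
$$y=\kappa_0L_{\epsilon_0}(H),\qquad\epsilon_0=K\kappa_0/2 .$$

**Step 3: restrictions on $\nu$.** The function $\lambda-p(0)/g$ has a pole of order at most $n+1-\ell\le m$. Hence
$$H=\tau^\nu s_1e^{cy},\qquad c=-2ip(0),$$
where $s_1/s$ is a unit of $\mathbb C[[s,\tau]]$. So $y=\Phi(\tau^\nu s_1)$, where $\Phi(x)=\kappa_0x+\cdots$ solves $\Phi=\kappa_0L_{\epsilon_0}(xe^{c\Phi})$. On the other hand, by its definition $y$ has order exactly $m-n-1$ in $\tau$.

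If $\nu\ge0$, comparing orders gives $m=n+1+\nu$.

If $\nu<0$, then $\Phi$ must be a polynomial. For $\epsilon_0\ne0$ we would get the identity of entire functions
$$e^{\epsilon_0\Phi/\kappa_0}-1=\epsilon_0xe^{c\Phi}.$$
The left side has infinitely many zeros and the right side has one. So $\epsilon_0=0$, and $\Phi=\kappa_0xe^{c\Phi}$ forces $c=0$. Thus $\Phi$ is linear, $p(0)=0$ and $\ell=n-q$.

In both cases
$$m=n+1+\nu\ge q+1,\qquad\text{and}\qquad K=0\ \text{ if }\nu<0. \tag{9}$$
Since $\operatorname{ord}\psi_{11}=m$, the Levi determinant is $\tau^m$ times a unit. So $M$ is Levi-nondegenerate off $E$.

In any normal coordinates, $\Lambda$ and $\psi$ have the same order in $\tau$, and $\Lambda(0,0,\tau)=\psi_{11}$. Hence in any normal coordinates $\theta_1$ is $zw^m$ times a unit.

**Step 4: convergent coordinates.** Choose holomorphic normal coordinates in which $\{z=0\}$ has very high contact with the formal separatrix. Then $P(0,w)$ vanishes to very high order, and $g_1=Q(0,w)$ has order $n+1$. By (4), $Q/g_1$ is a unit.

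Write $\psi_{11}=2i\kappa w^\nu g_1h^2$, with $\kappa=\pm1$ and $h(w)$ a real unit. Replace $z$ by $\theta_1/(2i\kappa w^\nu Qh)$. This multiplies $z$ by a unit equal to $h$ on $z=0$, so it divides $\theta_1$ by $h$. In the new normal coordinates, using (4),
$$\theta_1=2i\kappa w^\nu zQ,\qquad \frac1Q=\frac1{g_1}-2i\kappa\tilde az,\qquad a:=\frac{P(0,w)}{g_1}=O(w^{|\nu|}). \tag{10}$$

Fix a small $u_0>0$. At $(0,u_0)$ we have $Q\ne0$ and $\Lambda\ne0$, so there are coordinates $(Z,W)$ centred there as in (8). The metric $|F_{Z\bar Z}||dZ|^2$ has constant curvature. After changing $Z$ and adding a function of $Z$ to $W$, we may therefore assume
$$F=\kappa_1L_\epsilon(|Z|^2),\qquad\kappa_1=\pm1,\quad\epsilon=K\kappa_1/2.$$
This hypersurface is spherical: for $\epsilon\ne0$ it is $|e^{-i\epsilon W/(2\kappa_1)}|^2=1+\epsilon|Z|^2$. The same reasoning applies at every generic point of $M$. **This proves Theorem 2.**

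Put $Z_0(w)=Z(0,w)$, $Z_1(w)=Z_z(0,w)$ and $\Delta_0=1+\epsilon Z_0\bar Z_0$. At $\chi=0$ we have $\vartheta(\partial_\chi)=\theta_1/Q$. Evaluate this by (8) and by (10), and subtract the value at $z=0$:
$$\kappa w^\nu z=\kappa_1\frac{\bar Z_1}{\Delta_0}\,\frac{Z-Z_0}{1+\epsilon\bar Z_0Z}.$$
Differentiating in $z$ at $z=0$ gives $\kappa w^\nu=\kappa_1Z_1\bar Z_1/\Delta_0^2$. Hence $\kappa_1=\kappa$ and
$$z=\rho(w)\frac{Z-Z_0}{1+\epsilon\bar Z_0Z},\qquad\rho\bar\rho=w^{-\nu}.$$
Now $P/Q$ is the $w$-derivative of $z$ at fixed $Z$, so
$$\frac PQ=-\frac{\rho Z_0'}{\Delta_0}+\Big(\frac{\rho'}\rho+\epsilon\frac{Z_0'\bar Z_0-Z_0\bar Z_0'}{\Delta_0}\Big)z-\frac{\epsilon\bar Z_0'}{\rho\Delta_0}z^2=a+\lambda_*z+\epsilon\tilde az^2,$$
with $\lambda_*+\bar\lambda_*=-\nu/w$. By analytic continuation, $P/Q=a+\lambda_*z+\epsilon\tilde az^2$ near the origin. The function $\lambda_*$ has a pole of order $n+1-k=q+1$.

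These expressions for $1/Q$ and $P/Q$ keep their shape under substitutions $w=\phi(w^*)$, $z=\rho(w^*)z^*$ with $\phi$ real, $\phi'(0)>0$ and $\rho\bar\rho=(w^*/\phi)^\nu$. Use $\phi$ to put $g_1$ in the form (2). The regular part of $\lambda_*$ is imaginary, so a further $\rho$ with $\rho\bar\rho=1$ removes it. With (9), this is the form V with $a$ holomorphic. We make $a$ a polynomial in §6.

## 5. All the models are admissible

For type I take $\operatorname{Im}w=|w|^2\operatorname{Im}(z\bar w^k)$. Off $E$ this reads $\operatorname{Im}(z/w^k)=\operatorname{Im}w/|w|^{2k+2}$. It is invariant, and it is Levi-nonflat because the right side is not harmonic. For type II take $\operatorname{Im}w=|z|^2\operatorname{Re}w$.

The other types follow from one construction.

**Lemma 7.** *Let $X=D^{-1}(\partial_w+R\partial_z)$ and $m\ge1$. Suppose that $w^mR$ and $w^{n+1}D$ are holomorphic, and that $(w^{n+1}D)(0)\in\mathbb R^*$. Let $f(x,\bar x,u)=O(|x|^2)$ be real-valued, real-analytic and not harmonic in $x$. Suppose that $F=u^{m-n-1}f$ satisfies*
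$$dF/du+\operatorname{Im}D=0 \tag{11}$$
*along the solutions of $dx/du=R(x,u)$, for real $u\ne0$. Then $X$ has an integral hypersurface.*

*Proof.* Define $\zeta(x,u,y)$ and $t(x,u,y)$ by
$$\partial_y\zeta=iu^mR(\zeta,u+iu^my),\qquad\partial_yt=iu^{n+1}D(\zeta,u+iu^my),\qquad(\zeta,t)|_{y=0}=(x,0).$$
The right sides are holomorphic at the origin, and $\operatorname{Im}\partial_yt(0)\ne0$. So the equation $\operatorname{Im}t=f$ has a real-analytic solution $y(x,\bar x,u)=O(|x|^2)$. The map $(x,u)\mapsto(\zeta,u+iu^my)$ parametrizes a smooth real-analytic hypersurface $M\supset\{w=0\}$.

For a small real $u_0\ne0$, take coordinates $(Z,W)$ near $(0,u_0)$ with $X=\partial_W$ and $(Z,W)=(z,0)$ on $\{w=u_0\}$. The points $(x,u)$ and $(\zeta,u+iu^my)$ have the same $Z$, and their values of $W$ differ by $u^{m-n-1}t$. Hence on $M$,
$$\operatorname{Im}W=\operatorname{Im}W(x,u)+F(x,\bar x,u)=F(Z,\bar Z,u_0),$$
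where the last equality is (11). So $\operatorname{Re}X$ is tangent to $M$ there, and hence everywhere by analyticity. For generic $u_0$ the last function is not harmonic, so $M$ is Levi-nonflat. ∎

**Type III.** Take $m=n+1-N$ and $f=\operatorname{Re}(x^\alpha\bar x^\beta)$. Then $F$ is constant along solutions and $D=1/g$ is real. If $q=0$ or $q<n$, then $m\ge q+1$ and the lemma applies.

If $q=n\ge1$, then $\alpha=\beta$ and $p(0)\in i\mathbb R$. Apply the lemma to $X_0-p(0)z\partial_z$, for which $R$ has a pole of order at most $n+1-\ell\le m$. The resulting $M$ is invariant under rotations of $z$, so it also serves for $X_0$.

**Type IV.** Take $n=k$, $m=1$ and $f=u^{k-2\mu}(\operatorname{Im}x)^2$. Condition (11) holds because $d(x/u^\mu)/du=1/u$ is real.

**Type V.** Take $m=n+1+\nu\ge q+1$ and $F=\kappa L_\epsilon(u^\nu|x|^2)$. Then $f=u^{-\nu}F$ is analytic. Along solutions,
$$\frac d{du}(u^\nu|x|^2)=2\operatorname{Re}(\tilde ax)\,(1+\epsilon u^\nu|x|^2),\qquad\operatorname{Im}D=-2\kappa\operatorname{Re}(\tilde ax),$$
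which gives (11).

## 6. Gauge transformations and polynomial coefficients

Fix $g,\lambda$ as in V. From now on allow any $\kappa\in\mathbb R$ and any $a\in\mathcal A:=w^{|\nu|}\mathbb C\{w\}$. For $b\in w^{q+1}\mathcal A$ put
$$\Delta=1+\epsilon b\tilde b,\qquad c=a+\lambda b+\epsilon\tilde ab^2-b',\qquad e=2(\tilde ab-a\tilde b)-2\lambda b\tilde b+b'\tilde b-b(\tilde b)' .$$
These functions are holomorphic, and $\bar e=-e$. Along solutions of $z'=a+\lambda z+\epsilon\tilde az^2$, the function $y=(z-b)/(1+\epsilon\tilde bz)$ satisfies
$$\Delta y'=c+(\lambda\Delta+\epsilon e)y+\epsilon\tilde cy^2,\qquad \frac d{dw}L_\epsilon(\tilde bz)=a\tilde b+\tilde az-\frac{\tilde c\,(y+b)}\Delta .$$
Both identities follow by differentiation, using $\tilde c=\tilde a-\lambda\tilde b+\epsilon a\tilde b^2-(\tilde b)'$. Define
$$\rho=\exp\Big(-\epsilon\int_0^w\frac e\Delta\Big),\qquad z^*=\rho y,\qquad a^*=\frac{\rho c}\Delta,\qquad f_b=L_\epsilon(\tilde bz)-\int_0^w\Big(a\tilde b-\frac{b\tilde c}\Delta\Big).$$
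Then $\rho\bar\rho=1$ and $a^*\in\mathcal A$. Along solutions,
$$\frac{dz^*}{dw}=a^*+\lambda z^*+\epsilon\widetilde{a^*}(z^*)^2,\qquad\frac{df_b}{dw}=\tilde az-\widetilde{a^*}z^*. \tag{12}$$

Write $X=X_{\kappa,\epsilon,a}$, $X^*=X_{\kappa,\epsilon,a^*}$ and $\mathcal G_b(z,w)=(z^*,w)$. By (12), $d\mathcal G_b(X)=(1+2i\kappa Xf_b)X^*$. The standard time shift (cf. [T]) now shows that
$$\Psi_b(x)=\exp(tX^*)(\mathcal G_b(x))\big|_{t=-2i\kappa f_b(x)} \tag{13}$$
conjugates $X$ to $X^*$. It is tangent to the identity.

All of this also holds for formal $b$. The equation $c=0$ has a unique formal solution $\hat b\in w^{q+1+|\nu|}\mathbb C[[w]]$. So $\Psi_{\hat b}$ conjugates $X$ formally to $X_0$.

**End of the proof of Theorem 1.** We find a convergent $b$ for which $a^*$ is a polynomial. Choose $\varrho>0$ such that $\|a\|=\sum|a_j|\varrho^j<\infty$. Let $\mathcal A_\varrho\subset\mathcal A$ be the Banach space with this norm. Let $\mathcal B_\varrho\subset w^{q+1}\mathcal A$ be the Banach space with norm $\|b'\|$.

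The map $b\mapsto a^*(b)$ is a $C^1$ map of real Banach spaces near $0$, and $a^*(0)=a$. Its derivative at $0$ is
$$b\mapsto-b'+\lambda b-2\epsilon a\int_0^w(\tilde ab-a\tilde b).$$
The first term is an isometry onto a subspace of finite codimension, and the other terms are compact. So the derivative is Fredholm.

Polynomials are dense in $\mathcal A_\varrho$, so the range has a finite-dimensional complement $\mathcal V$ consisting of polynomials. The map $(b,v)\mapsto a^*(b)+v$ on $\mathcal B_\varrho\times\mathcal V$ is a submersion at $0$. Its image contains a neighbourhood of $a$, and hence a polynomial. For the corresponding $b$, the function $a^*(b)$ is a polynomial. ∎

## 7. The moduli

**Lemma 8.** *A formal conjugacy between two fields of type III with $q\ge1$ is a composition of a flow map $\exp(tX_0)$ and a linear map $(z,w)\mapsto(cz,\gamma w)$ with $\gamma^{2n}=1$. Formal first integrals of such fields are constant.*

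*Proof.* Denote the target data by $g^*,\lambda^*$, and write the conjugacy as $(\sum\zeta_j(w)z^j,\sum\phi_j(w)z^j)$. It preserves the strong separatrix $\{w=0\}$, so $\phi_0$ is invertible and conjugates $g\partial_w$ to $g^*\partial_w$. Hence $\gamma=\phi_0'(0)$ satisfies $\gamma^n=\pm1$.

The residues of $dw/g$ and $dw/g^*$ agree, so $w\mapsto\gamma w$ is also a conjugacy. The tangent-to-identity symmetries of $g\partial_w$ are its flow maps. We may therefore assume $g^*=g$ and $\phi_0=w$.

The first nonzero $\phi_j$ with $j\ge1$ would satisfy $\phi_j'/\phi_j=g'/g-j\lambda$. This is impossible, because a logarithmic derivative has at most a simple pole. Next, $\zeta_j'=(\lambda^*-j\lambda)\zeta_j$. Since $\zeta_1$ is a unit, $\lambda^*=\lambda$ and $\zeta_1$ is constant. The other $\zeta_j$ vanish by the same pole argument, which also gives the statement on first integrals. ∎

### The Stokes vector

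We use the Birkhoff–Malgrange–Sibuya theorem in the following form ([BV], [Bo, §3]). Put $\mathbf A_0=\operatorname{diag}(\lambda,0)$. Let $\mathcal F$ be the set of $\mathbf F\in GL_2(\mathbb C[[w]])$ with $\mathbf F(0)=I$ for which
$$\mathbf F[\mathbf A_0]:=\mathbf F'\mathbf F^{-1}+\mathbf F\mathbf A_0\mathbf F^{-1}$$
converges.

Since $\lambda_q$ is imaginary, the rays $\arg w=j\pi/q$ bound $2q$ sectors $S_j$. A nonzero solution $\mathcal E$ of $\mathcal E'=\lambda\mathcal E$ decays on $q$ of them and grows on their mirror images in the real axis. Choose $\mathcal E$ on each sector so that $\mathcal E(w)\overline{\mathcal E(\bar w)}=w^{-\nu}$.

> For $\mathbf F\in\mathcal F$ there is a unique $\mathbf F_j$ on $|\arg w-j\pi/q|<\pi/q$ that is asymptotic to $\mathbf F$ and satisfies $\mathbf F_j[\mathbf A_0]=\mathbf F[\mathbf A_0]$. On $S_j$, the matrix $\mathbf F_j^{-1}\mathbf F_{j+1}$ equals $\begin{pmatrix}1&s_j\mathcal E\\0&1\end{pmatrix}$ if $\mathcal E$ decays, and $\begin{pmatrix}1&0\\t_j/\mathcal E&1\end{pmatrix}$ if it grows. All data $(\mathbf s,\mathbf t)\in\mathbb C^q\times\mathbb C^q$ occur. Two elements of $\mathcal F$ have the same data if and only if they differ by a convergent left factor.

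We order $\mathbf s$ and $\mathbf t$ so that corresponding entries belong to mirror sectors. The Riccati equation in V is the projectivization of the linear system with matrix
$$\mathbf A_a=\begin{pmatrix}\lambda&a\\-\epsilon\tilde a&0\end{pmatrix}.$$
As $\mathbf A_a-\mathbf A_0$ is holomorphic, there is a unique $\mathbf F_a\in\mathcal F$ with $\mathbf F_a[\mathbf A_0]=\mathbf A_a$. It has determinant $1$. **Define $\mathbf s(\epsilon,a)$ to be its vector $\mathbf s$.**

The Möbius map of $\mathbf F_a^{-1}$ is $\mathcal G_{\hat b}$. Indeed, both transform the Riccati equation to $z'=\lambda z$ and equal the identity at $w=0$, so Lemma 8 applies.

We claim that the data of $\mathbf F_a$ satisfy
$$\mathbf t=\epsilon\,\bar{\mathbf s}. \tag{14}$$
For $\epsilon=0$ this holds because the system is upper triangular. For $\epsilon\neq0$ put
$$J=\operatorname{diag}(\epsilon w^\nu,1),\qquad \mathbf F^\dagger=J^{-1}\bar{\mathbf F}^{\,T}J,\qquad\mathbf A^\vee=-\mathbf A^\dagger-J^{-1}J'.$$
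Then $\mathbf A_0^\vee=\mathbf A_0$, $\mathbf A_a^\vee=\mathbf A_a$, and $(\mathbf F^\dagger)^{-1}[\mathbf A_0]=(\mathbf F[\mathbf A_0])^\vee$.

Suppose $\mathbf F^\dagger=I+O(w)$. Applying $\dagger$ to the transition matrices shows that $(\mathbf F^\dagger)^{-1}$ has data $(\bar{\mathbf t}/\epsilon,\epsilon\bar{\mathbf s})$. For $\mathbf F_a$, the equation $F_{21}'=-\epsilon\tilde aF_{11}-\lambda F_{21}$ gives $F_{21}=O(w^{\nu+1})$, so $\mathbf F_a^\dagger=I+O(w)$. By uniqueness $(\mathbf F_a^\dagger)^{-1}=\mathbf F_a$, which proves (14).

### Proof of Theorem 3

**(a)** Choose $\mathbf F\in\mathcal F$ with data $(\mathbf s,\epsilon\bar{\mathbf s})$. After multiplying on the left by a convergent matrix, we may assume that $\mathbf F-I$ vanishes to very high order.

Suppose $\epsilon=0$. The first column and the determinant of $\mathbf F$ converge, because their sectorial versions glue. A further convergent left factor gives $\mathbf F=\begin{pmatrix}1&b\\0&1\end{pmatrix}$. Then $a=b'-\lambda b$ converges and has Stokes vector $\mathbf s$.

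Suppose $\epsilon\ne0$. Then $\mathbf F$ and $(\mathbf F^\dagger)^{-1}$ have the same data, so $\mathbf H=\mathbf F\mathbf F^\dagger$ converges. Since $\mathbf H^\dagger=\mathbf H$, replacing $\mathbf F$ by $\mathbf H^{-1/2}\mathbf F$ gives $\mathbf F\mathbf F^\dagger=I$. Now $\mathbf F[\mathbf A_0]$ is fixed by $\vee$. It therefore equals some $\mathbf A_a$ plus a holomorphic diagonal matrix $\mathbf D$ with $\bar{\mathbf D}=-\mathbf D$. The convergent left factor $\exp(-\int_0^w\mathbf D)$ removes $\mathbf D$ and preserves the symmetry.

In both cases $a\in\mathcal A$. The convergent gauge transformation of §6 makes $a$ a polynomial without changing $\mathbf s$.

**(b)** By (14), $\mathbf s=0$ if and only if $\mathbf F_a$ converges, that is, if and only if $\hat b$ converges. In that case (13) is a strict conjugacy to $X_0$. Otherwise the separatrix $z=\hat b(w)$ diverges, so no holomorphic conjugacy to $X_0$ exists.

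**(c)** The scaling $z\mapsto cz$ changes the data by
$$(\kappa,\epsilon,a,\mathbf s)\mapsto(\kappa/|c|^2,\ \epsilon/|c|^2,\ ca,\ c\,\mathbf s).$$
We prove the following, for arbitrary real $\kappa_1,\kappa_2$: fields $X_1,X_2$ with $\mathbf s_1\ne0$ are strictly conjugate if and only if their triples $(\kappa,\epsilon,\mathbf s)$ agree after such a scaling. For $\kappa_j=\pm1$ this is (c).

Let $\mathcal G_j,f_j,\Psi_j$ be the formal objects of §6 attached to $\hat b_j$. Put $\mathcal H=\mathcal G_2^{-1}\circ\mathcal G_1$. This is the Möbius map of $\mathbf F_{a_2}\mathbf F_{a_1}^{-1}$, a matrix of determinant $1$. So $\mathcal H$ converges if and only if the data $(\mathbf s,\mathbf t)$ agree.

*Sufficiency.* If the triples agree, then $\mathcal H$ converges by (14). The formal maps
$$z\mapsto\rho\frac{z-b}{1+\epsilon\tilde bz},\qquad\rho\bar\rho=1,\quad\rho(0)=1,\quad b=O(w^{q+1+|\nu|}),$$
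form a group. So $\mathcal H$ has this form, with $b$ convergent. It preserves the linear coefficient $\lambda$ of the Riccati equation, which forces $\rho$ to be the function defined in §6. Thus $\mathcal H=\mathcal G_b$, and (13) is a strict conjugacy.

*Necessity.* Let $\Phi$ be a strict conjugacy from $X_1$ to $X_2$. By Lemma 8, after composing $\Phi$ with a flow map and scaling $X_2$, we have $\Psi_2\circ\Phi=\Psi_1$. Then (13) gives
$$\mathcal H(x)=\exp(tX_2)(\Phi(x))\big|_{t=h(x)},\qquad h=2i(\kappa_1f_1-\kappa_2f_2\circ\mathcal H).$$
The $w$-component of $\exp(tX_2)$ is $w+tw^{n+1}U(t,z,w)$, where $U$ is a convergent unit. Since $\mathcal H$ preserves $w$,
$$h\,U(h,\Phi)=(w-\Phi_2)/\Phi_2^{\,n+1}.$$
The right side is both a formal power series and a quotient of convergent ones, so it converges. By the implicit function theorem $h$ converges, and hence so does $\mathcal H$. Therefore $\mathbf s_1=\mathbf s_2$, and (14) gives $\epsilon_1=\epsilon_2$.

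As above, $\mathcal H=\mathcal G_b$ with $b$ convergent. By (12), $f_1-f_2\circ\mathcal H-f_b$ is a formal first integral of $X_1$. It vanishes by Lemma 8. So
$$(\kappa_1-\kappa_2)f_1=\frac h{2i}-\kappa_2f_b$$
converges. But $\partial_zf_1(0,w)=w^\nu\,\overline{\hat b_1}(w)$ diverges. Hence $\kappa_1=\kappa_2$. ∎

**Corollary 9.** *The fields (1) are not admissible.*

*Proof.* In the coordinate $z-iw$, the field (1) is $X_{0,0,-i}$, with $g=w^{k+2}$ and $\lambda=i/w^2$. Its formal separatrix solves $w^2b'=ib-iw^2$ and diverges.

If the field were admissible, it would be conjugate to a field of type V, which has $\kappa=\pm1$. By Lemma 8, the conjugacy becomes strict after a rotation of $w$, and this rotation preserves the shape $\kappa=\epsilon=0$. The proof of (c) shows that the vanishing of $\kappa$ is a strict invariant when $\mathbf s\neq0$. This is a contradiction. ∎
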